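# Syzygies of surfaces of Kodaira dimension 0 and of Calabi–Yau threefolds by duality

Claude

*Autonomous unpublished manuscript*

## Abstract

Gallego and Purnaprajna established property $N_p$ for products of $p+1$ numerically equivalent, ample and base-point-free line bundles on surfaces of Kodaira dimension $0$, and an analogue on Calabi–Yau threefolds. We derive both results from one short argument, which uses only the Koszul complex, Serre duality and Kodaira vanishing. It involves no restriction to curves and no semistability, and it works in every dimension. We also give short proofs of their theorems on the projective normality of Calabi–Yau threefolds.

## Introduction

By a theorem of Green [G2], a line bundle of degree at least $2g+1+p$ on a curve of genus $g$ satisfies property $N_p$. Mukai's conjecture asks for an analogue on surfaces. Gallego and Purnaprajna approached it in [GP1] by counting the base-point-free factors of a line bundle. Their main theorem for surfaces is the following.

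**Theorem 0.1** (cf. [GP1], Part 1, Theorem 0.2). *Let $S$ be a minimal surface of Kodaira dimension $0$ and let $L=B_1\otimes\cdots\otimes B_n$, where the $B_i$ are ample, base-point-free and numerically equivalent. If $S$ is a K3 surface, suppose that $(B_i\cdot B_i)\ge4$. Then $L$ satisfies $N_p$ for $1\le p\le n-1$.*

This is slightly stronger than the original, which on a K3 surface asks that the $B_i$ be non-hyperelliptic of sectional genus at least $4$. Their main results for threefolds are these.

**Theorem 0.2** ([GP1], Part 2, Theorems 1, 2 and 3). *Let $B$ be an ample and base-point-free line bundle on a Calabi–Yau threefold $X$, and let $\varphi$ be the morphism given by $|B|$.*

1. *If $\varphi(X)\ne\mathbf P^3$, then $B^n$ satisfies $N_p$ for $1\le p\le n-2$.*
2. *$B^3$ satisfies $N_0$ if and only if $\varphi$ is not a double cover of $\mathbf P^3$.*
3. *$B^2$ satisfies $N_0$ if $\varphi(X)$ is not of minimal degree, and also if $\varphi(X)=\mathbf P^3$ and $\deg\varphi\ne2$.*

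The original proofs of $N_p$ go by induction on $p$, using the Castelnuovo–Mumford lemma [Mu]. The difficulty is the first step, where a top cohomology group required by that lemma may be nonzero. On an irregular surface a twist by $\operatorname{Pic}^0$ removes it. On K3 surfaces [GP2], Enriques surfaces and Calabi–Yau threefolds the problem is restricted to a curve, and the restricted syzygy bundles are filtered by semistable ones. Depending on the case, one then invokes Noether's theorem, the semistability of syzygy bundles and of their tensor products, and the multiplication theorems of Butler [Bu] and Pareschi [P].

Later work has extended these results. Niu [N] treats Calabi–Yau varieties of higher dimension; we know his paper through the accounts in [BL] and [MR2]. Mukherjee and Raychaudhury [MR1] obtain $N_0$ and $N_1$ on varieties with nef canonical bundle, again by passing to curves. Agostini, Küronya and Lozovanu [AKL] obtain sharper results on K3 surfaces from the Aprodu–Farkas theorem on Green's conjecture. The general bounds in [GP1] (Part 1, Corollary 1.6), [D] and [BL] need at least one factor more than the theorems above.

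Our observation is that the top cohomology group need not vanish. Serre duality places the obstruction to the first step in a sum of copies of $\operatorname{Hom}(M_L,M_B)$, where $M_L$ and $M_B$ are the syzygy bundles. This group is zero because $L$ is more positive than $B$ (Lemma 1.4). That computation replaces all the work on curves.

Several ingredients are not ours. Lemma 1.3 is a case of Green's duality theorem ([G2], Theorem 2.c.6), and we include its proof. The shape of the induction, multiplication by one factor at a time, and the twist by $\operatorname{Pic}^0$ come from [GP1]. For $d\ge3$, the essential case of Lemma 1.4(1) is proved by means of curves in [MR1], Lemma 2.1.

Section 1 contains the general argument, and Theorem 0.1 is deduced from it in (2.2). One line bundle, on Enriques surfaces, needs a separate computation (Lemma 2.1). It is included in the statement announced in [GP1] but not in the proofs there, which assume $(B_i\cdot B_i)\ge6$ or that all the $B_i$ are equal (see also the erratum [GP3]). Section 3 proves Theorem 0.2. We do not treat the results of [GP1] on Koszul rings or on surfaces of positive Kodaira dimension.

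**Convention.** The ground field $k$ is algebraically closed of characteristic $0$. We write $K$ for the canonical bundle, $\equiv$ for numerical equivalence, $B^n$ for a tensor power and $(B\cdot B)$ for a self-intersection number. A Calabi–Yau threefold is a smooth projective threefold with $K=\mathcal O$ and $H^1(\mathcal O)=0$.

**Definition.** An ample line bundle $L$ satisfies $N_0$ if $\bigoplus_m H^0(L^m)$ is generated in degree $1$; it is then very ample. It satisfies $N_p$ if moreover the $i$-th syzygies of this ring over $\operatorname{Sym}H^0(L)$ are generated in degree $i+1$ for $1\le i\le p$.

## 1. A general result for varieties with numerically trivial canonical bundle

In this section $X$ is a smooth projective variety of dimension $d\ge2$ with $K\equiv0$. By Kodaira vanishing, an ample line bundle on $X$ has no higher cohomology, and its inverse has $H^0=H^1=0$. For a base-point-free line bundle $B$, define $M_B$ by
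$$0\to M_B\to H^0(B)\otimes\mathcal O_X\to B\to0. \tag{1.1}$$
We use the standard criterion ([EL], Section 1): an ample and base-point-free $L$ satisfies $N_p$ if $H^1(M_L^{\otimes j}\otimes L^s)=0$ for $1\le j\le p+1$ and all $s\ge1$.

For a vector bundle $F$, denote the multiplication map by
$$\mu(F,B)\colon H^0(F)\otimes H^0(B)\to H^0(F\otimes B).$$
If $\mu(F,B)$ and $\mu(F\otimes B,B')$ are onto, so is $\mu(F,B\otimes B')$. Thus we may multiply by one factor at a time.

**Theorem 1.2.** *Let $B_1,\dots,B_n$ be numerically equivalent, ample and base-point-free line bundles on $X$ with $h^0(B_i)\ge d+2$. Then $B_1\otimes\cdots\otimes B_n$ satisfies $N_p$ for $1\le p\le n-d+1$.*

The proof rests on two lemmas.

**Lemma 1.3.** *Let $B$ be ample and base-point-free, and let $F$ be a vector bundle with $H^i(F\otimes B^{-i})=0$ for $0<i<d$. Put $e=h^0(B)-d-1\ge0$ and $G=K\otimes B^d\otimes F^*$. If $H^0(\bigwedge^eM_B\otimes G)=0$, then $\mu(F,B)$ is onto.*

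*Proof.* It suffices to show that $H^1(M_B\otimes F)=0$. For $0<i<d$, tensor
$$0\to\textstyle\bigwedge^{i+1}M_B\to\bigwedge^{i+1}H^0(B)\otimes\mathcal O_X\to\bigwedge^iM_B\otimes B\to0$$
with $F\otimes B^{-i}$. The connecting maps give injections
$$H^1(M_B\otimes F)\hookrightarrow H^2(\textstyle\bigwedge^2M_B\otimes F\otimes B^{-1})\hookrightarrow\cdots\hookrightarrow H^d(\bigwedge^dM_B\otimes F\otimes B^{1-d}).$$
Since $M_B$ has rank $d+e$ and determinant $B^{-1}$, we have $\bigwedge^dM_B^*=\bigwedge^eM_B\otimes B$. So the last group is Serre dual to $H^0(\bigwedge^eM_B\otimes G)$. $\square$

The bundle $\bigwedge^eM_B$ is contained in a trivial bundle. Hence the last hypothesis holds if $H^0(G)=0$, that is, if $H^d(F\otimes B^{-d})=0$. We call this special case *Mumford's lemma*.

Call a pair of line bundles $(D,B)$ *critical* if $h^0(B)=d+1$ and $D\cong K\otimes B^d$.

**Lemma 1.4.** *Let $B$ be ample and base-point-free, and let $D\equiv B^t$ with $t\ge d$. Suppose that $(D,B)$ is not critical.*

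1. *The map $\mu(D,B)$ is onto.*
2. *Let $L\equiv B^n$ be base-point-free, with $n\ge2$. If $H^i(M_L\otimes D\otimes B^{-i})=0$ for $0<i<d$, then $\mu(M_L\otimes D,B)$ is onto.*

*Proof.* Put $\eta=K\otimes B^d\otimes D^{-1}\equiv B^{d-t}$. Set $E=\eta$ if $\eta$ is nontrivial. Set $E=M_B$ if $\eta$ is trivial; in that case $e\ge1$, because the pair is not critical. In both cases $\bigwedge^eM_B\otimes\eta$ embeds in a direct sum of copies of $E$. Moreover
$$H^0(E)=0\qquad\text{and}\qquad H^1(E\otimes L^{-1})=0.$$
For $E=\eta$, this holds because $\eta^{-1}$ is nef and nontrivial, and by Kodaira vanishing. For $E=M_B$, it follows from (1.1) and $H^0(B\otimes L^{-1})=H^1(L^{-1})=0$.

Now (1) follows from Lemma 1.3 with $F=D$ and $G=\eta$. For (2) we have $G=\eta\otimes M_L^*$. Tensoring
$$0\to L^{-1}\to H^0(L)^*\otimes\mathcal O_X\to M_L^*\to0$$
with $E$ gives $H^0(E\otimes M_L^*)=0$, so Lemma 1.3 applies again. $\square$

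We state the induction without a hypothesis on $h^0(B_i)$, for use in Section 2. Let $B_1,\dots,B_n$ be numerically equivalent, ample and base-point-free, with $n\ge d$. Put $L_t=B_1\otimes\cdots\otimes B_t$ and $L=L_n$. Let $\Lambda\subset\operatorname{Pic}X$ be the subgroup generated by the $B_i$, and say that $D\in\Lambda$ has *degree* $t$ if $D\equiv B_1^t$. A pair $(D,B_i)$ can be critical only if $\deg D=d$. So Lemma 1.4(1), applied one factor at a time, gives:

**(1.4.1)** *If $\deg D\ge d$ and $(D,B_i)$ is not critical, then $\mu(D,P)$ is onto for every product $P$ of the bundles $B_1,\dots,B_n$ in which $B_i$ occurs.*

**Proposition 1.5.** *The bundle $L$ satisfies $N_p$ for $p=n-d+1$, provided that*

- (a) *$\mu(D,L)$ is onto for $D=L_{d-1}$ and for all $D\in\Lambda$ of degree at least $d$, and*
- (b) *$(L_d,B_d)$ is not critical.*

*Proof.* Write $M=M_L$. We prove by induction on $j$, for $0\le j\le p+1$, that every $D\in\Lambda$ of positive degree satisfies

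- $(\mathrm A_j)$ $\ H^i(M^{\otimes j}\otimes D)=0$ for $i\ge2$;
- $(\mathrm B_j)$ $\ H^1(M^{\otimes j}\otimes D)=0$ if $\deg D\ge j+d-1$ or $D=L_{j+d-2}$.

This suffices, because $(\mathrm B_j)$ covers all positive powers of $L$. The case $j=0$ is Kodaira vanishing. Assume both statements for some $j\le p$, and consider
$$0\to M^{\otimes j+1}\otimes D\to H^0(L)\otimes M^{\otimes j}\otimes D\to M^{\otimes j}\otimes D\otimes L\to0.$$
The last term has no higher cohomology, since $n\ge j+d-1$. This gives $(\mathrm A_{j+1})$.

For $(\mathrm B_{j+1})$, let $\deg D\ge j+d$ or $D=L_{j+d-1}$. The middle term has $H^1=0$ by $(\mathrm B_j)$, so we must show that $\mu(M^{\otimes j}\otimes D,L)$ is onto. For $j=0$ this is (a).

For $j\ge1$, multiply by the factors of $L$ one at a time, beginning with $B_{j+d-1}$. Each step is a map $\mu(F,B')$ with $F=M^{\otimes j}\otimes D'$, where
$$\deg D'\ge j+d\qquad\text{or}\qquad(D',B')=(L_{j+d-1},B_{j+d-1}).$$
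In both cases $H^1(F\otimes B'^{-1})=0$ by $(\mathrm B_j)$, and $H^i(F\otimes B'^{-i})=0$ for $1<i<d$ by $(\mathrm A_j)$.

If $j=1$, the pair $(D',B')$ is not critical, by its degree or by (b), and Lemma 1.4(2) applies. If $j\ge2$, then $\deg D'>d$. So $(\mathrm A_j)$ also gives $H^d(F\otimes B'^{-d})=0$, and Mumford's lemma applies. $\square$

(1.6) *Proof of Theorem 1.2.* No pair is critical, so (b) holds. By (1.4.1), the map $\mu(L,L_{d-1})$ is onto, and so is $\mu(D,L)$ for $\deg D\ge d$. Since multiplication is commutative, this is (a). $\square$

## 2. Syzygies of surfaces of Kodaira dimension 0

Let $S$ be a minimal surface of Kodaira dimension $0$, so that $K\equiv0$. Then $\chi=\chi(\mathcal O_S)$ is $2$, $1$ or $0$ according as $S$ is K3, Enriques or irregular (Abelian or bielliptic). An ample line bundle $B$ has $h^0(B)=\chi+\frac12(B\cdot B)$. We set aside the special case mentioned in the introduction.

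**Lemma 2.1.** *Let $B$ be an ample and base-point-free line bundle on an Enriques surface, with $(B\cdot B)=4$. Then $\mu(K\otimes B,B)$ is bijective. If $K\otimes B$ is base-point-free, then $K\otimes B^2$ satisfies $N_1$.*

(2.2) *Proof of Theorem 0.1.* If $h^0(B_i)\ge4$, apply Theorem 1.2. This covers all the K3 surfaces in the statement. So let $h^0(B_i)=3$, with $S$ irregular or Enriques.

Put $\delta=B_1\otimes B_2^{-1}$. If $\delta\ne K^{\pm1}$, then neither $(L_2,B_2)$ nor $(L,B_1)$ is critical. By (1.4.1) and Proposition 1.5, it then remains only to show that $\mu(D,L)$ is onto for $D\in\Lambda$ of degree $2$.

*$S$ is irregular.* Replace $B_1,B_2$ by $B_1\otimes\alpha$, $B_2\otimes\alpha^{-1}$, with $\alpha\in\operatorname{Pic}^0S$ general. This does not change $L$. The new factors are base-point-free, since that is an open condition in a family of line bundles without higher cohomology. Now $\delta\ne K^{\pm1}$ and $B_1^2\ne B_2^2$. Hence $(D,B_1)$ and $(D,B_2)$ are never both critical, and (1.4.1) applies.

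*$S$ is Enriques.* Here $K\ne\mathcal O$, and each $B_i$ is $B_1$ or $K\otimes B_1$. If $n=2$ and $B_1\ne B_2$, apply Lemma 2.1. Otherwise reorder the factors so that $B_1=B_2$; then $\delta=\mathcal O\ne K^{\pm1}$. By (1.4.1), only $D=K\otimes B_1^2$ remains. It lies in $\Lambda$ only if some $B_i$ equals $K\otimes B_1$. In that case $n\ge3$ and $D=B_1\otimes B_i$, so $\mu(L,D)$ is onto by (1.4.1). $\square$

For Lemma 2.1, and again in Section 3, we use a standard fact.

**(2.3)** Let $Y$ be a K3 surface or a Calabi–Yau threefold, of dimension $d$. Let $H$ be ample, put $R=\bigoplus_mH^0(H^m)$, and let $V\subset R_1$ be a base-point-free subspace of dimension $d+1$. No power of $H$ has intermediate cohomology, so $R$ is Cohen–Macaulay. Its canonical module is $\bigoplus_m H^0(K\otimes H^m)=R$ (see [GW]). Therefore $R$ is free over $\operatorname{Sym}V$, on any lift of a homogeneous basis of $\bar R=R/VR$. The ring $\bar R$ ends with $\bar R_{d+1}\cong k$, and the pairings $\bar R_i\times\bar R_{d+1-i}\to\bar R_{d+1}$ are perfect.

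The first half of the next proof recovers the three quadrics of Cossec and Verra that define the K3 cover (see [L], Section 3).

(2.4) *Proof of Lemma 2.1.* Let $x_0,x_1,x_2$ be a basis of $V=H^0(B)$ and $y_0,y_1,y_2$ a basis of $H^0(K\otimes B)$. Apply (2.3) to the pullback of $B$ to the K3 cover, so that
$$R_m=H^0(B^m)\oplus H^0(K\otimes B^m).$$
The $y_i$ form a basis of $\bar R_1$. Hence $\bar R$ has Hilbert function $1,3,3,1$, and the $y_i$ are linearly independent over $k[x]$. As $h^0(K\otimes B^2)=9$, this proves the first assertion.

Assume now that $K\otimes B$ is base-point-free, so that $x$ and $y$ both define finite maps onto $\mathbf P^2$. Let $Q'_1,\dots,Q'_u$ be a basis of the kernel of $k[y]_2\to\bar R_2$; thus $u\ge3$. Each $Q'_i(y)$ lies in $VR_1\cap H^0(B^2)=k[x]_2$. So in $R$ we have
$$Q_i'(y)=Q_i(x)$$
for linearly independent quadrics $Q_i$. A linear syzygy $\sum l_i(y)Q'_i(y)=0$ gives $\sum l_i(y)Q_i(x)=0$ in $R$, which forces all $l_i=0$. Hence $3u\le\dim k[y]_3=10$, and $u=3$.

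It follows that $k[y]/(Q')\to\bar R$ is bijective in degrees at most $2$. It is also bijective in degree $3$, where the source has dimension $1$ and $\bar R_3=\bar R_1\bar R_2$. In particular $x$ and $y$ generate $R$.

If the $Q'_i$ had a common zero $z$, then $(Q')_3$ would consist of all the cubics through $z$. A nonzero linear form vanishing at $z$ would annihilate $\bar R_2$, contrary to (2.3). So the $Q'_i$ have no common zero, and by the displayed equations neither do the $Q_i$. Consequently $(Q)\subset k[x]$ and $(Q')\subset k[y]$ contain all quartics.

Put $L=K\otimes B^2$. The space $H^0(L^m)$ is spanned by the monomials in $(x,y)$ of bidegrees $(m+2j,m-2j)$, $j\in\mathbf Z$. If $j>0$, the degree in $x$ is at least $4$, and trading $Q_i(x)$ for $Q_i'(y)$ lowers $j$. The case $j<0$ is symmetric. So we have surjections
$$(T/I)_{m,m}\to H^0(L^m),$$
where $T=k[x,y]$ and $I$ is generated by the three minors $Q_iQ'_j-Q_jQ'_i$.

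The map $(Q,Q')\colon\mathbf A^6\to\mathbf A^6$ is finite, so $I$ has height $2$. The Hilbert–Burch resolution
$$0\to T(-4,-2)\oplus T(-2,-4)\to T(-2,-2)^3\to I\to0$$
gives, for $m\ge1$,
$$\dim(T/I)_{m,m}=\binom{m+2}2^2-3\binom m2^2+2\binom m2\binom{m-2}2=8m^2+1=h^0(L^m).$$
Thus the section ring of $L$ is the coordinate ring of the Segre variety $\mathbf P^2\times\mathbf P^2$ modulo three quadrics. The ideal of the Segre variety is generated by quadrics, so $L$ satisfies $N_1$. $\square$

We now deduce the consequence for adjoint linear series.

**Corollary 2.5** (cf. [GP1], Part 1, Theorem 0.3). *Let $p\ge1$.*

1. *Let $B$ be ample and base-point-free on $S$, with $(B\cdot B)\ge4$ if $S$ is K3. Then $K\otimes B^n$ satisfies $N_p$ for $n\ge p+1$.*
2. *Let $A$ be ample on $S$. Then $L=K\otimes A^m$ satisfies $N_p$ for $m\ge2p+2$.*

The proviso in (1) cannot be dropped: on a K3 double plane, $B^2$ is not very ample.

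*Proof.* We use Reider's theorem [R]: if $H$ is ample, $(H\cdot H)\ge5$ and $K\otimes H$ has a base point, then there is an effective divisor $C$ with $(H\cdot C)=1$ and $(C\cdot C)=0$. In particular, every line bundle numerically equivalent to $A^t$ with $t\ge2$ is base-point-free.

(1) By Theorem 0.1, it suffices to show that $K\otimes B$ is base-point-free when $K\ne\mathcal O$. If $(B\cdot B)\ge5$, a divisor $C$ as above would be an integral curve of arithmetic genus $1$ mapped isomorphically onto a line by $|B|$, which is impossible. Otherwise $S$ is Enriques and $(B\cdot B)=4$. Then $\mu(K\otimes B,B)$ is onto and $K\otimes B^2$ is base-point-free, so $K\otimes B$ is base-point-free too.

(2) For $m$ even, apply Theorem 1.2 to factors numerically equivalent to $A^2$. For $m$ odd, we run the induction of Proposition 1.5 with the following claims, for $0\le j\le p+1$ and $D\equiv A^t$:
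$$H^2(M_L^{\otimes j}\otimes D)=0\ \text{ if }t\ge1,\qquad H^1(M_L^{\otimes j}\otimes D)=0\ \text{ if }t\ge2j+1.$$
As before, the passage from $j$ to $j+1$ needs only that $\mu(M_L^{\otimes j}\otimes D,L)$ be onto for $t\ge2j+3$.

For $j\ge1$, split $L$ into factors $\equiv A^2$ followed by one factor $\equiv A^3$. When a factor $\equiv A^c$ is reached, the twist is $\equiv A^{t'}$ with $t'-c\ge2j+1$ and $t'-2c\ge1$. So Mumford's lemma applies.

For $j=0$, split $D$ in the same way, omitting the last factor if $t$ is even, and multiply $H^0(L)$ by its factors. Mumford's lemma applies unless $m=5$ and $t=3$. In that case use Lemma 1.3 with $F=L$ and $B=D$. Here $G\equiv A$, so $h^0(G)\le h^0(D)-3=e$ and $H^0(G\otimes D^{-1})=0$. These two conditions imply $H^0(\bigwedge^eM_D\otimes G)=0$, by Green's vanishing theorem ([G2], Theorem 3.a.1). $\square$

## 3. Projective normality and syzygies of Calabi–Yau threefolds

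(3.1) *Proof of Theorem 0.2.* Since $\varphi$ is finite, $\varphi(X)\ne\mathbf P^3$ means that $h^0(B)\ge5$. So (1) is Theorem 1.2 for $d=3$. For (2) and (3) we use (2.3) with $H=B$.

*Case 1: $h^0(B)=4$.* Here $\bar R_1=\bar R_3=0$. With $P=\operatorname{Sym}V$ we get
$$R=P\oplus(P\otimes U)\oplus Pw,\qquad U\subset R_2,\quad w\in R_4,$$
and $\deg\varphi=2+\dim U$. If $U=0$, then $R_2=P_2$ and $R_3=P_3$. So $|B^2|$ and $|B^3|$ factor through the double cover $\varphi$ and are not very ample.

If $U\ne0$, the perfect pairing on $\bar R_2$ lets us take $w\in U\cdot U$. Then for $l,m\ge2$,
$$R_{l+m}=P_lP_m+(P_{l-2}U)P_m+(P_{l-2}U)(P_{m-2}U)\subset R_lR_m.$$
Hence $B^2$ and $B^3$ satisfy $N_0$.

*Case 2: $h^0(B)=a+4$ with $a\ge1$.* Statement (2) follows from (1). Lemma 1.4(1) gives $R_1R_m=R_{m+1}$ for $m\ge3$. So for (3) it suffices to show that $Z=\varphi(X)$ has minimal degree if $R_1R_2\ne R_3$. This is essentially Green's result ([G1], Theorem 3.9.3), which is quoted in [GP1]. We prove it directly, by the classical method of passing to a finite linear section.

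Take $V=\langle x_0,\dots,x_3\rangle$ general. If $R_1R_2\ne R_3$, then by (2.3) some nonzero $\bar y\in\bar R_1$ annihilates $\bar R_1\bar R_2$. The perfect pairing on $\bar R_2$ gives $\bar y\bar R_1=0$. Thus there is $y\in R_1\setminus V$ with $yR_1\subset VR_1$.

Let $\Gamma=Z\cap\{x_1=x_2=x_3=0\}$. By the general position theorem ([ACGH], p. 109), $\Gamma$ consists of $\deg Z$ points which span $\mathbf P^a$ and are in linearly general position. The form $x_0$ vanishes at none of them.

Let $W$ be the space of functions $s/x_0$ on $\Gamma$, for $s\in R_1$. It has dimension $a+1$. The function $f=y/x_0$ is nonconstant because $y\notin V$, and $fW\subset W$ because $yR_1\subset VR_1$.

Let $\Gamma_1$ be a nonempty level set of $f$ and $\Gamma_2$ its complement. Their characteristic functions are polynomials in $f$, so $W=W|_{\Gamma_1}\oplus W|_{\Gamma_2}$. By general position,
$$a+1=\min(|\Gamma_1|,a+1)+\min(|\Gamma_2|,a+1).$$
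Both terms are positive, so $\deg Z=|\Gamma_1|+|\Gamma_2|=a+1$. As $Z$ has codimension $a$, it is of minimal degree. $\square$

**Remark 3.2.** In Sections 1 and 3 and in (2.3), smoothness enters only through Kodaira vanishing and Serre duality for vector bundles. Both hold on projective varieties with Gorenstein canonical singularities. So the same proof gives Theorem 0.2 for the singular Calabi–Yau threefolds in the appendix of [GP1].

## References

[ACGH] E. Arbarello, M. Cornalba, P. A. Griffiths & J. Harris, *Geometry of Algebraic Curves, Volume I*, Springer, 1985.

[AKL] D. Agostini, A. Küronya & V. Lozovanu, *Higher syzygies on surfaces with numerically trivial canonical bundle*, arXiv:1703.10203.

[BL] P. Bangere & J. Lacini, *Syzygies of adjoint linear series on projective varieties*, arXiv:2302.02517.

[Bu] D. Butler, *Normal generation of vector bundles over a curve*, J. Differential Geom. **39** (1994), 1–34.

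[D] R. Dutta, *Cohomology vanishing, Koszul cohomology and multigraded regularity on projective varieties*, arXiv:2608.06598.

[EL] L. Ein & R. Lazarsfeld, *Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension*, Invent. Math. **111** (1993), 51–67.

[GP1] F. J. Gallego & B. P. Purnaprajna, *Very ampleness and higher syzygies for algebraic surfaces and Calabi–Yau threefolds*, arXiv:alg-geom/9703036. Part 1 appeared in J. reine angew. Math. **506** (1999), 145–180, and Part 2 in Math. Ann. **312** (1998), 133–149.

[GP2] F. J. Gallego & B. P. Purnaprajna, *Vanishing theorems and syzygies for K3 surfaces and Fano varieties*, arXiv:alg-geom/9608008.

[GP3] F. J. Gallego & B. P. Purnaprajna, *Erratum to the paper "Projective normality and syzygies of algebraic surfaces"*, J. reine angew. Math. **523** (2000), 233–234.

[GW] S. Goto & K. Watanabe, *On graded rings, I*, J. Math. Soc. Japan **30** (1978), 179–213.

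[G1] M. Green, *The canonical ring of a variety of general type*, Duke Math. J. **49** (1982), 1087–1113.

[G2] M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. **19** (1984), 125–171.

[L] C. Liedtke, *Arithmetic moduli and lifting of Enriques surfaces*, arXiv:1007.0787.

[MR1] J. Mukherjee & D. Raychaudhury, *On the projective normality and normal presentation on higher dimensional varieties with nef canonical bundle*, arXiv:1810.06718.

[MR2] J. Mukherjee & D. Raychaudhury, *Remarks on projective normality for certain Calabi–Yau and hyperkähler varieties*, arXiv:1902.00649.

[Mu] D. Mumford, *Varieties defined by quadratic equations*, in Questions on Algebraic Varieties (C.I.M.E.), Rome, 1970.

[N] W. Niu, *On syzygies of Calabi–Yau varieties and varieties of general type*, Adv. Math. **343** (2019).

[P] G. Pareschi, *Gaussian maps and multiplication maps on certain projective varieties*, Compositio Math. **98** (1995), 219–268.

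[R] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. (2) **127** (1988), 309–316.
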